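# Locally compact groups whose Poisson boundaries are homogeneous spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when all Poisson boundaries of a compactly generated locally compact second countable group $G$ are homogeneous spaces. For arbitrary probability measures this happens if and only if the Choquet-Deny theorem holds for the quotient of $G$ by a compact normal subgroup. When $G$ is totally disconnected it happens if and only if $G$ has polynomial growth. For spread out measures we solve the problem for all compactly generated Lie groups. After a compact normal subgroup is factored out, the condition is that $G/G^\circ$ have polynomial growth and that no contraction subalgebra have a trivial composition factor under the corresponding neutral subalgebra. We also give a necessary and sufficient condition for triviality of the boundary of a given measure on a compactly generated totally disconnected group of polynomial growth, answering a question of Jaworski and Raja.

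*2020 Mathematics Subject Classification:* 60B15, 60J50, 43A05, 22D05, 22E15

## 1. Introduction

Throughout, groups are locally compact and second countable. A probability measure $\mu$ on a group $G$ determines the space $\mathcal H_\mu\subseteq L^\infty(G)$ of bounded solutions of
$$h(g)=\int_G h(gg')\,\mu(dg').$$
These *$\mu$-harmonic* functions have an integral representation. There are a standard Borel $G$-space $\mathcal X$ with a quasiinvariant measure, and a probability measure $\rho=\mu*\rho$ on $\mathcal X$, such that
$$(\Phi f)(g)=\int_{\mathcal X}f(gx)\,\rho(dx)\tag{1.1}$$
defines an equivariant isometry of $L^\infty(\mathcal X)$ onto $\mathcal H_\mu$ (see [12, §4]). The space $\mathcal X$ is the *$\mu$-boundary*, or Poisson boundary. We call it *homogeneous* if it can be realized as $G/H$ with $H$ closed. We write $G_\mu$ for the closed subgroup generated by the support of $\mu$. The measure is *adapted* if $G_\mu=G$, and *spread out* if some convolution power is nonsingular. It is a *Choquet-Deny measure* if all continuous functions in $\mathcal H_\mu$ are constant on the left cosets of $G_\mu$, in which case the boundary is $G/G_\mu$.

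Homogeneity of the boundary is the main conclusion of the classical theory of spread out random walks. Furstenberg [7] proved it for absolutely continuous measures on semisimple Lie groups. Azencott [1] treated a wider class of groups, and Raugi [16] treated almost connected groups under a moment condition. Jaworski [11] proved it for every spread out measure on every almost connected group. For a discrete group, on the other hand, only Choquet-Deny measures have homogeneous boundaries. By the theorem of Frisch, Hartman, Tamuz and Vahidi Ferdowsi [6], all measures on a finitely generated group are of this kind exactly when the group is virtually nilpotent.

Less is known about singular measures. Jaworski and Raja [12, Theorem 4.2] showed that the boundary is homogeneous if $\mu$ becomes a Choquet-Deny measure modulo a compact normal subgroup. This covers all measures on compactly generated totally disconnected groups of polynomial growth. They left open, even for $\mathbb Z_2^{\mathbb Z}\rtimes\mathbb Z$, how to tell from $\mu$ which homogeneous space occurs and when it is a point. Recently Bénard and Frisch [2] found nontrivial boundaries on nilpotent Lie groups, without identifying them.

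Our main purpose is to decide for which groups the boundary is always homogeneous. For arbitrary measures, Theorem 3.6 shows that the sufficient condition of Jaworski and Raja is also necessary, for every compactly generated group. For spread out measures, Theorem 4.5 gives an algebraic criterion for all compactly generated Lie groups and their compact extensions. Its two extreme cases are the theorem of [11], which receives a short proof, and the finitely generated case of [6]. We do not treat groups that are not compactly generated, nor spread out measures on general totally disconnected groups.

Section 2 contains the facts about distality and conjugation that we need. Arbitrary measures are studied in Section 3 and spread out measures in Section 4. In Section 5 we answer the question from [12].

## 2. Distal properties of groups of polynomial growth

An element of $G$ is *bounded* if its conjugacy class is relatively compact. The bounded elements form a normal subgroup $B(G)$. We use the following facts about a compactly generated group $G$.

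* **(P1)** Suppose $G$ has polynomial growth. Then its closed subgroups and quotients are compactly generated and have polynomial growth, and $G$ is compactly presented. Moreover, $G$ has a largest compact normal subgroup $K$, and $G/K$ is a Lie group of *type R*, i.e., all eigenvalues of its adjoint representation have modulus 1 [4, 9, 13, 14]. If $G$ is discrete, it is virtually nilpotent [8].
* **(P2)** $G$ has polynomial growth if and only if it has closed normal subgroups $G=G_0\supseteq\dots\supseteq G_n=\{e\}$ with $G_i/G_{i+1}\subseteq B(G/G_{i+1})$ for all $i$ [14].

We also use the theorem of Conze and Guivarc'h [3]: a real linear group whose eigenvalues all have modulus 1 preserves a flag of subspaces and an inner product on each factor of the flag.

Call a homogeneous space $G/H$ *distal* if $e\in\overline{HyH}$ implies $y\in H$. In a distal space, $g_nx\to z$ and $g_nx'\to z$ imply $x=x'$. Indeed, write $x=aH$, $x'=a'H$, $z=cH$. There are $h_n,h_n'\in H$ with $g_nah_n\to c$ and $g_na'h_n'\to c$, so $h_n^{-1}a^{-1}a'h_n'\to e$. A homogeneous space with a compatible invariant metric is distal. For earlier results of the following kind see [15].

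**Lemma 2.1.** *Let $G$ be a compactly generated Lie group of polynomial growth and of type R. Every proper closed subgroup $H$ lies in a proper closed subgroup $Q$ such that $G/Q$ is distal.*

*Proof.* We use induction on $\dim G$. If $HG^\circ\ne G$, take $Q=HG^\circ$. So assume $G=HG^\circ$. Let $\mathbf H$ be the real Zariski closure of $\operatorname{Ad}H$.

Suppose that $Q=\operatorname{Ad}^{-1}(\mathbf H)$ is proper. By [3], $\mathbf H$ has a cocompact normal connected unipotent subgroup $\mathbf U$. Orbits of connected unipotent linear groups are closed (Kostant-Rosenlicht). Hence $\mathbf U\operatorname{Ad}(y)\mathbf U$ is closed for every $y$, and so is $\mathbf H\operatorname{Ad}(y)\mathbf H$. It follows that $G/Q$ is distal.

We may therefore assume $\operatorname{Ad}G\subseteq\mathbf H$. Then $H^\circ$ is normal in $G$, and by induction we may assume that $H$ is discrete. By (P1), $H$ is virtually nilpotent. So is $\mathbf H$, and thus $G^\circ$ is nilpotent. A subgroup of a nilpotent group that is dense modulo the commutator subgroup is dense. Hence the closure $M$ of $(H\cap G^\circ)[G^\circ,G^\circ]$ is a proper subgroup of $G^\circ$, and it is normal in $G$. Passing to $G/M$, we may assume that $G=A\rtimes H$, where $A$ is a nontrivial connected abelian Lie group.

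It suffices to find a proper closed $H$-invariant subgroup $A_1\subset A$ such that $H$ preserves a translation invariant metric on $A/A_1$. Then $Q=A_1H$ is as required. If $A$ is noncompact, factor out its maximal torus and apply [3]. If $A$ is a torus, $H$ acts on its dual $\mathbb Z^b$ with eigenvalues that are roots of unity, by Kronecker's theorem. The elements congruent to the identity modulo 3 are then unipotent, and by Kolchin's theorem they fix a common nontrivial character. This character has a finite $H$-orbit. Let $A_1$ be the common kernel of that orbit. $\square$

**Theorem 2.2.** *Every homogeneous space of a compactly generated Lie group of polynomial growth and of type R is distal.*

*Proof.* Suppose $e\in\overline{HyH}$ and $y\notin H$. Apply Lemma 2.1 to the closed subgroup generated by $H$ and $y$. The resulting proper subgroup $Q$ contains $H$, and it contains $y$ by distality. This is a contradiction. $\square$

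We turn to groups that do not have polynomial growth.

**Lemma 2.3.** *If $G$ has no nontrivial compact normal subgroup and $B(G)\neq\{e\}$, then $B(G)$ contains a nontrivial closed normal subgroup of $G$.*

*Proof.* The group $G^\circ$ is a Lie group with no nontrivial compact normal subgroup. By [18], $B(G^\circ)$ is a closed subgroup isomorphic to $\mathbb R^a\times\mathbb Z^b$. The action of $G$ on it extends linearly to $\mathbb R^{a+b}$, where the vectors with bounded orbits form a subspace. Hence $B(G)\cap G^\circ$ is closed, and we may assume that it is trivial.

Then $B(G)$ lies in the centralizer $C$ of $G^\circ$. The group $A=C^\circ$ is a vector group, central in $C$. Let $O/A$ be a compact open subgroup of $C/A$, and let $x\in B(G)\cap O$. By the Ušakov-Wang theorem [19], a bounded element of a compact subgroup lies in a compact normal subgroup. So $xA$ lies in a compact normal subgroup $D/A$ of $G/A$ with $D\subseteq C$. By Iwasawa's splitting theorem, $D=A\times D_1$ with $D_1$ compact. Since $D_1$ is characteristic in $D$, it is trivial. Thus $x\in A\cap B(G)=\{e\}$. So $B(G)$ is discrete, hence closed. $\square$

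**Proposition 2.4.** *A compactly generated group $G$ that does not have polynomial growth has a nontrivial quotient $\bar G$ with $B(\bar G)=\{e\}$.*

*Proof.* Consider the closed normal subgroups whose quotients do not have polynomial growth. Let $(N_i)$ be a chain of them, and let $N$ be the closure of its union. By the ascending chain theorem of Reid and Wesolek [17], there are an index $i$ and a closed normal subgroup $M$ of $G$ such that $N_i\subseteq M\subseteq N$, $M/N_i$ is compact, and $N/M$ is discrete.

Suppose that $G/N$ has polynomial growth. Then it is compactly presented, so $N/M$ is the normal closure of a finite set. Hence $N=N_jM$ for some $N_j\supseteq N_i$. Then $N/N_j$ is compact and $G/N_j$ has polynomial growth, a contradiction.

Zorn's lemma now gives a quotient $\bar G$ that does not have polynomial growth although all its proper quotients do. By (P2), $B(\bar G)$ contains no nontrivial closed normal subgroup of $\bar G$. In particular $\bar G$ has no nontrivial compact normal subgroup, and Lemma 2.3 gives $B(\bar G)=\{e\}$. $\square$

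The next lemma is a general form of an escape property used for Lie groups in [2].

**Lemma 2.5.** *Suppose $G\ne\{e\}$ and $B(G)=\{e\}$. Given a finite set $F$, a compact set $C$, and a neighbourhood $V$ of $e$, there is $g\notin C$ with $gFg^{-1}\subseteq V\cup(G-C)$.*

*Proof.* The group $G$ is noncompact. Let $G^+=G\cup\{\infty\}$ be its one point compactification. Let $G$ act on $(G^+)^F\times G^+$ by conjugation on the first factor and by left translation on the second. The orbit closure of $((x)_{x\in F},e)$ contains a minimal set, and the projections of this set are minimal. The only minimal subsets of $G^+$ are $\{e\}$ and $\{\infty\}$ for conjugation, and $\{\infty\}$ for translation. So the orbit closure meets $\{e,\infty\}^F\times\{\infty\}$. $\square$

## 3. Homogeneous boundaries: arbitrary measures

Let $X_n=Y_1\cdots Y_n$, where the $Y_i$ are independent with law $\mu$. A function $\varphi$ on $G$ is *left uniformly continuous* if $\sup_g|\varphi(vg)-\varphi(g)|\to0$ as $v\to e$. We first record some standard facts.

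**Lemma 3.1.** *Suppose that the $\mu$-boundary is $G/H$.*

*(a) Almost surely, $X_n\rho$ converges weakly to a random point measure $\delta_Z$.*

*(b) For every bounded left uniformly continuous $\varphi\colon G\to\mathbb R$ there is a continuous $f$ on $G/H$ such that, almost surely, $\limsup_n\varphi(gX_n)=f(gZ)$ for all $g\in G$.*

*(c) If $G/H$ is distal, then $\rho$ is a point measure fixed by $G_\mu$, and $\mu$ is a Choquet-Deny measure.*

*Proof.* (a) By martingale convergence, $X_n\rho$ converges to a random measure $\rho_\infty$. Its mean is $\rho$, so it is a probability measure. The map $f\mapsto\lim_n(\Phi f)(gX_n)$ is a unital isometry of $L^\infty(G/H)$ onto the algebra of shift invariant functions on the path space. Such an isometry is multiplicative. Hence $\rho_\infty$ is multiplicative on $C_0(G/H)$ and is a point measure.

(b) The function $h(g)=E\limsup_n\varphi(gX_n)$ is harmonic and left uniformly continuous. Translation of $f=\Phi^{-1}h$ is therefore norm continuous, so $f$ has a bounded continuous version. For fixed $g$, the martingale $h(gX_n)$ converges to $\limsup_n\varphi(gX_n)$, and by (a) it converges to $f(gZ)$. Both limits are continuous in $g$.

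(c) By (a) there are $g_n$ and $z$ with $g_n\rho\to\delta_z$. Along a subsequence, $g_nx\to z$ for $\rho$-a.e. $x$. By distality $\rho=\delta_{x_0}$. Since $\mu*\rho=\rho$, the group $G_\mu$ fixes $x_0$. Now use (1.1). $\square$

**Lemma 3.2.** *Let $\pi\colon G\to G/N$ be a quotient homomorphism. If the $\mu$-boundary is homogeneous, so is the $\pi\mu$-boundary. The converse holds when $N$ is compact.*

*Proof.* The space $\mathcal H_{\pi\mu}$ corresponds to the $N$-invariant functions in $L^\infty(\mathcal X)$. If $\mathcal X=G/H$, these form $L^\infty(G/\overline{NH})$. If $N$ is compact, they form $L^\infty(N\backslash\mathcal X)$, and a conull orbit in $N\backslash\mathcal X$ lifts to a conull orbit in $\mathcal X$. $\square$

**Theorem 3.3.** *Let $G$ be compactly generated and of polynomial growth, with largest compact normal subgroup $K$. The $\mu$-boundary is homogeneous if and only if the projection of $\mu$ onto $G/K$ is a Choquet-Deny measure.*

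*Proof.* Combine Lemma 3.2, (P1), Theorem 2.2, and Lemma 3.1(c). $\square$

In particular, none of the nontrivial boundaries of adapted measures found in [2] on simply connected nilpotent groups is homogeneous.

To construct nonhomogeneous boundaries we use records of a heavy tailed sequence, a device taken from [6] and [5]. Let $\kappa_1,\kappa_2,\dots$ be independent, with $P(\kappa_i=k)=1/(k(k+1))$ for $k\ge1$. Fix integers $\ell_k$ with $(k/(k+1))^{\ell_k}<2^{-k-2}$. Call $k$ a *record* if the first term $\geq k$ equals $k$. Call $k$ *regular* if $\kappa_i>k$ for some $i\le\ell_k$, and the first two terms $\ge k$ are not both equal to $k$.

**Lemma 3.4.** *(a) Almost surely all large $k$ are regular. With positive probability all $k$ are regular.*

*(b) If a regular record $k$ is attained at time $T$ and the next record at time $T'$, then $T'\le\ell_k$, and $\kappa_i<k$ for all $i<T'$ with $i\ne T$.*

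*(c) The law of the set of records has no atoms.*

*Proof.* The probability that $k$ is not regular is less than $2^{-k-2}+(k+1)^{-2}$, and these numbers have sum less than 1. This gives (a). Part (b) follows from the definitions. Whatever the records below $k$ are, $k$ is a record with conditional probability $1/(k+1)$. Since $\prod_k k/(k+1)=0$, we obtain (c). $\square$

**Proposition 3.5.** *If $G\ne\{e\}$ and $B(G)=\{e\}$, then $G$ carries an adapted discrete probability measure whose boundary is not homogeneous.*

*Proof.* Let $|g|$ be the distance from $g$ to $e$ in a compatible proper left invariant metric. Let $(a_k)$ be a dense sequence in $G$. Given $g_1,\dots,g_{k-1}$, let $F_k\ni e$ be the finite set of products of at most $\ell_k$ elements of $\{a_k\}\cup\{g_j,g_ja_j\,;\,j<k\}$. By Lemma 2.5 we can choose $g_k$ so that:

1. $|z'z^{-1}|>k$ whenever $z'\in F_kg_kF_k$, $z\in F_jg_jF_j$, and $j<k$;
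2. if $u,u'\in F_k$ and $c\in g_kF_kF_k^{-1}g_k^{-1}$, then $|ucu'^{-1}|>k$ or $|ucu^{-1}|<2^{-k}$.

Let $Y_i$ be $g_{\kappa_i}$ or $g_{\kappa_i}a_{\kappa_i}$, according to an independent fair coin. The law $\mu$ of $Y_i$ is adapted.

For $m\geq1$ and $w\in F_m$ put $S(m,w)=\bigcup_{k\ge m}S_k$, where
$$S_m=wg_mF_m,\qquad S_k=\bigl(F_k\cap(S_m\cup\dots\cup S_{k-1})\bigr)g_kF_k\quad(k>m).$$
We claim that
$$z,z'\in S(m,w),\quad |zz'^{-1}|\le m-1\quad\Longrightarrow\quad|zz'^{-1}|<2^{1-m}.\tag{3.1}$$
If $|zz'^{-1}|<m$, then by (1) both points lie in the same $S_k$. Write $z=ug_ky$ and $z'=u'g_ky'$ as in the definition of $S_k$, and put $c=g_kyy'^{-1}g_k^{-1}$. Then $zz'^{-1}=ucu'^{-1}=(ucu^{-1})(uu'^{-1})$. By (2), the numbers $|zz'^{-1}|$ and $|uu'^{-1}|$ differ by less than $2^{-k}$. If $k=m$, then $u=u'=w$. Otherwise $u,u'$ lie in sets $S_j$ of smaller index, and we repeat the step with them. The total change is less than $\sum_{k\ge m}2^{-k}=2^{1-m}\le1$. So all distances stay below $m$, and (3.1) follows.

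By Lemma 3.4, almost surely there are arbitrarily large $m$ and elements $w\in F_m$ such that $X_n\in S(m,w)$ for all large $n$. Indeed, take for $m$ any record such that all $k\ge m$ are regular, and for $w$ the position just before $m$ is attained.

Suppose that the boundary is $G/H$. Apply Lemma 3.1(b) to the countably many functions
$$\varphi_{m,w}(g)=\max\Bigl(0,\ 1-\inf_{z\in S(m,w)}|gz^{-1}|\Bigr).$$
Fix a typical path and let $s\in G$ fix $Z$. For $m,w$ as above,
$$\limsup_n\varphi_{m,w}(sX_n)=\limsup_n\varphi_{m,w}(X_n)=1.$$
So along a subsequence $X_nz_n^{-1}\to s^{-1}$ with $z_n\in S(m,w)$. When $m>|s|+1$, (3.1) gives $|s|\le2^{1-m}$. Hence $s=e$, and $H$ is trivial. But $G/\{e\}$ is distal, so by Lemma 3.1(c) the group $G=G_\mu$ fixes a point of $G/\{e\}$. This is impossible. $\square$

**Theorem 3.6.** *For a compactly generated group $G$ the following conditions are equivalent:*

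*(a) The $\mu$-boundary is homogeneous for every probability measure $\mu$ on $G$.*

*(b) $G$ has a compact normal subgroup $K$ such that every probability measure on $G/K$ is a Choquet-Deny measure.*

*The equivalence also holds if both conditions are restricted to adapted measures. In either case $G$ has polynomial growth.*

*Proof.* (b)$\Rightarrow$(a) is [12, Theorem 4.2], and it also follows from Lemma 3.2.

(a)$\Rightarrow$(b): Every measure on a quotient $G/N$ lifts to $G$: use a Borel section and convolve with a measure of full support on $N$. The lift of an adapted measure is adapted. By Lemma 3.2, both versions of (a) therefore pass to quotients. Propositions 2.4 and 3.5 show that $G$ has polynomial growth. Theorem 3.3 now gives (b). $\square$

**Corollary 3.7.** *A compactly generated totally disconnected group has polynomial growth if and only if all its Poisson boundaries are homogeneous.*

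*Proof.* Use Theorem 3.6 and [12, Corollary 4.3]. $\square$

## 4. Homogeneous boundaries: spread out measures

Let $G$ be a Lie group with Lie algebra $\mathfrak g$. Each $g\in G$ gives a decomposition
$$\mathfrak g=\mathfrak c_g\oplus\mathfrak l_g\oplus\mathfrak c_{g^{-1}},$$
according as the eigenvalues of $\operatorname{Ad}g$ have modulus $<1$, $=1$, or $>1$. We call $\mathfrak c_g$ the *contraction subalgebra* and $\mathfrak l_g$ the *neutral subalgebra*. Note that $\mathfrak c_g$ is an $\mathfrak l_g$-module. A subalgebra $\mathfrak h$ is *contractive* if some $g\in G$ normalizes $\mathfrak h$ and acts on $\mathfrak g/\mathfrak h$ with all eigenvalues of modulus $<1$.

**Lemma 4.1.** *The following conditions are equivalent:*

*(i) every contractive subalgebra is its own normalizer in $\mathfrak g$;*

*(ii) for no $g\in G$ does the $\mathfrak l_g$-module $\mathfrak c_g$ have a trivial composition factor.*

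*Proof.* Put $\mathfrak p=\mathfrak l_g+\mathfrak c_{g^{-1}}$. If $g$ contracts $\mathfrak g/\mathfrak h$, then $\mathfrak p\subseteq\mathfrak h$. The normalizer of $\mathfrak h$, taken modulo $\mathfrak h$, is then a subquotient of $\mathfrak g/\mathfrak p\cong\mathfrak c_g$ on which $\mathfrak l_g$ acts trivially. So (ii) implies (i).

Conversely, suppose that $\mathfrak g/\mathfrak p$ has a trivial $\mathfrak l_g$-factor. Let $\mathfrak r_0\supseteq\mathfrak r_1\supseteq\dots$ be the derived series of the radical of $\mathfrak g$. On the semisimple algebra $\mathfrak g/\mathfrak r_0$, the hyperbolic part of $\operatorname{Ad}g$ is $\exp\operatorname{ad}z$ with $z$ in the image of $\mathfrak l_g$. This $z$ acts invertibly on $\mathfrak g/(\mathfrak p+\mathfrak r_0)$. Hence the trivial factor occurs in some $\mathfrak h'/\mathfrak h$, where
$$\mathfrak p+\mathfrak r_{i+1}\subseteq\mathfrak h\subsetneq\mathfrak h'\subseteq\mathfrak p+\mathfrak r_i,$$
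both subspaces are invariant under $\operatorname{ad}\mathfrak p$ and $\operatorname{Ad}g$, and $\mathfrak h'/\mathfrak h$ is irreducible under their joint action.

The ideal $\mathfrak c_{g^{-1}}$ of $\mathfrak p$ acts nilpotently, so by irreducibility it annihilates $\mathfrak h'/\mathfrak h$. Thus $\mathfrak h'/\mathfrak h$ is the sum of the $\langle g\rangle$-translates of one simple $\mathfrak l_g$-module, and so it is a trivial $\mathfrak l_g$-module. Therefore $[\mathfrak p,\mathfrak h']\subseteq\mathfrak h$. Since $[\mathfrak r_i,\mathfrak r_i]\subseteq\mathfrak h$, we obtain $[\mathfrak h',\mathfrak h']\subseteq\mathfrak h$. So $\mathfrak h$ is a contractive subalgebra normalized by $\mathfrak h'$. $\square$

Following Jaworski [10], a standard Borel $G$-space $\mathcal X$ with quasiinvariant measure $\alpha$ is *strongly approximately transitive* (SAT) if some probability measure $\rho\ll\alpha$ satisfies $\sup_g(g\rho)(A)=1$ whenever $\alpha(A)>0$. SAT spaces are ergodic, and their factors are SAT. We need two results from [10]: the boundary of a spread out measure is SAT, and a SAT space of a finitely generated virtually nilpotent group is purely atomic.

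Suppose that $\mathcal X$ has a factor $G/N$, and fix a Borel section $\sigma\colon G/N\to G$ with $\sigma(N)=e$ that is continuous at $N$. By Mackey's theorem, $\mathcal X$ is induced from its fibre $(\mathcal Y,\beta)$, an $N$-space with quasiinvariant measure. The map $(b,y)\mapsto\sigma(b)y$ identifies $(G/N)\times\mathcal Y$ with $\mathcal X$. We then write $\rho=\int\delta_b\times\rho_b\,\nu(db)$, with $\rho_b\ll\beta$.

**Lemma 4.2.** *If $\mathcal X$ is SAT, then $\mathcal Y$ is a SAT $N$-space.*

*Proof.* Take $\rho_0$ in the essential range of the map $b\mapsto\rho_b\in L^1(\beta)$. Let $\beta(A)>0$ and $\varepsilon>0$. The set $D=\{b\,;\,\|\rho_b-\rho_0\|<\varepsilon\}$ has $\nu(D)>0$. Choose $g$ with $(g\rho)((G/N)\times A)>1-\varepsilon\nu(D)$. For some $b\in D$, the element $m=\sigma(gb)^{-1}g\sigma(b)$ of $N$ satisfies $(m\rho_b)(A)>1-\varepsilon$. Then $(m\rho_0)(A)>1-2\varepsilon$. $\square$

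**Proposition 4.3.** *Let $G$ be a Lie group such that $G/G^\circ$ is finitely generated and virtually nilpotent. If the conditions of Lemma 4.1 hold, then every SAT $G$-space is homogeneous.*

*Proof. Step 1: reductions.* The space of $G^\circ$-ergodic components is a SAT space of $G/G^\circ$. It is therefore $G/G_1$ for an open subgroup $G_1$. This subgroup inherits our hypotheses, so by Lemma 4.2 we may assume that $G^\circ$ acts ergodically.

Let $\mathfrak h_x$ be the Lie algebra of the stabilizer of $x$. Its dimension is a.e. a constant $d$, and we regard $\mathfrak h_x$ as a line in $\bigwedge^d\mathfrak g$. Let $\mathbf A$ be the real Zariski closure of $\operatorname{Ad}G^\circ$. The orbits of $\mathbf A$ in projective space are locally closed [20, §3.1]. By ergodicity, almost all $\mathfrak h_x$ lie in one orbit $\Xi$. This orbit is $G$-invariant, because $G$ normalizes $\mathbf A$.

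Embed $\mathcal X$ in a compact metric $G$-space [20, §2.1] and replace it by the graph of $x\mapsto\mathfrak h_x$. After discarding an invariant null set, $\mathcal X$ is a separable metric space with a continuous action, $\alpha$ has full support, and $x\mapsto\mathfrak h_x\in\Xi$ is continuous. Fix $x\in\mathcal X$ and put $\mathfrak h=\mathfrak h_x$. Let $\xi\in\Xi$ be the corresponding line. By the SAT property there are $g_n$ with $g_n\rho\to\delta_x$. Passing to a subsequence, we may assume $g_ny\to x$ for $\rho$-a.e. $y$.

*Step 2: contraction on $\Xi$.* Let $W$ be the linear span of $\Xi$, and let $\nu$ be the image of $\rho$ on $\Xi$. By Zariski density, each $G^\circ$-orbit in $\Xi$ spans $W$. For a proper subspace $W'\subset W$ and $\eta\in\Xi$, the set $\{v\in G^\circ\,;\,v\eta\subseteq W'\}$ is thus a proper analytic subset, and it is Haar null. Fubini's theorem and quasiinvariance give $\nu(\mathbb P(W'))=0$.

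Along a subsequence, suitable scalar multiples of the operators $g_n|_W$ converge to an operator $T\ne0$. Since $g_n\nu\to\delta_\xi$, the subspace $T^{-1}(\xi)$ has full $\nu$-measure, so it equals $W$. Thus $T$ has rank one, with image $\xi$. Consequently
$$g_n\text{ tends to the constant map }\xi\text{, locally in }C^1\text{, on }\mathbb P(W)-\mathbb P(\ker T).\tag{4.1}$$

*Step 3: the $G^\circ$-orbits in $\Xi$ are open.* Choose $v\in G^\circ$ with $v\xi\not\subseteq\ker T$. By (4.1), for large $n$ the element $g=vg_n$ is a strict contraction of a small closed ball about $v\xi$ into itself. The ball meets $\Xi$ in a closed set, so $g$ has a fixed point $\eta\in\Xi$. Moreover $g$ contracts the tangent space $T_\eta\Xi=\mathfrak a/\mathfrak a_\eta$. Here $\mathfrak a$ is the Lie algebra of $\mathbf A$, and $\mathfrak a_\eta$ is that of the stabilizer of $\eta$.

On the other hand, $g$ has finite order on $\mathfrak a/\operatorname{ad}\mathfrak g$. Indeed, $[\mathfrak a,\mathfrak a]\subseteq\operatorname{ad}\mathfrak g$ by Chevalley's theorem. The algebraic abelianization of $\mathbf A$ is the product of a torus and a unipotent group, and by Zariski density $\operatorname{ad}\mathfrak g$ projects onto the Lie algebra of the unipotent factor. So $\mathfrak a/\operatorname{ad}\mathfrak g$ is an equivariant quotient of the Lie algebra of the torus. The normalizer of $\mathbf A$ in $GL(\mathfrak g)$ is algebraic, so by rigidity of tori it acts on this torus through a finite group.

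It follows that $\mathfrak a=\mathfrak a_\eta+\operatorname{ad}\mathfrak g$. Since $\mathbf A$ normalizes $\operatorname{ad}\mathfrak g$, the same holds at every point of $\Xi$. So the $G^\circ$-orbits are the connected components of $\Xi$. By ergodicity and full support, all $\mathfrak h_y$ lie in the component $\Xi_0$ of $\xi$. Thus $\Xi_0=G/N$, where $N$ is the normalizer of $\mathfrak h$ in $G$. The space $\mathcal X$ is induced from $\mathcal Y=\{y\,;\,\mathfrak h_y=\mathfrak h\}$. Let $\mathfrak n$ be the Lie algebra of $N$.

*Step 4: $\mathfrak h$ is contractive.* Choose $b\in\Xi_0-\mathbb P(\ker T)$ such that $\rho_b\ll\beta$ and $g_n\sigma(b)y\to x$ for $\rho_b$-a.e. $y$. Put $m_n=\sigma(g_nb)^{-1}g_n\sigma(b)\in N$. Since $\sigma(g_nb)\to e$, we have $m_n\rho_b\to\delta_x$. By (4.1), $\operatorname{Ad}m_n\to0$ on $T_\xi\Xi_0=\mathfrak g/\mathfrak n$.

We claim that $\operatorname{Ad}m_n\to0$ on $\mathfrak n/\mathfrak h$ as well. The argument is a form of Azencott's method of periods [1]. As $\rho_b\ll\beta$, there is $\varepsilon>0$ such that $\|\exp(u)\rho_b-\rho_b\|<1$ for all $u\in\mathfrak n$ with $|u|\le\varepsilon$. If the claim fails, then along a subsequence there are such vectors $u_n$ with $\operatorname{Ad}(m_n)u_n\in w_n+\mathfrak h$, where $w_n\to w\in\mathfrak n-\mathfrak h$. Now $\exp\mathfrak h$ acts trivially on $\mathcal Y$. So for $0\le s\le1$,
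$$m_n\exp(su_n)\rho_b=\exp(sw_n)m_n\rho_b\longrightarrow\delta_{\exp(sw)x}.$$
These measures are at distance less than 1 from $m_n\rho_b$, which tends to $\delta_x$. Hence $\exp(sw)x=x$ for all $s\in[0,1]$, and $w\in\mathfrak h_x=\mathfrak h$. This contradiction proves the claim.

So $\mathfrak h$ is contractive, and our hypothesis gives $\mathfrak n=\mathfrak h$.

*Step 5: the discrete fibre.* Now $N^\circ$ acts trivially on $\mathcal Y$. By Lemma 4.2, $\mathcal Y$ is a SAT space of $\Delta=N/N^\circ$. Put $\Delta_0=(N\cap G^\circ)/N^\circ$. The quotient $\Delta/\Delta_0$ embeds in $G/G^\circ$. Since $\Xi_0=G^\circ/(N\cap G^\circ)$, there is an $N$-equivariant epimorphism $\pi_1(\Xi_0,\xi)\to\Delta_0$. The fundamental group is finitely generated because $\Xi$ is semialgebraic.

The group $N$ acts on $(\Xi,\xi)$ through the real algebraic group of all elements of $GL(\mathfrak g)$ that normalize $\mathbf A$ and preserve $\mathfrak h$. That group has finitely many components, so it acts on $\pi_1(\Xi_0,\xi)$ through a finite group. Hence a subgroup of finite index in $\Delta$ centralizes $\Delta_0$. It follows that $\Delta$ is finitely generated and virtually nilpotent. So $\mathcal Y$ is purely atomic and ergodic, and $\mathcal X$ is homogeneous. $\square$

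**Proposition 4.4.** *Let $G$ be a Lie group such that $G^\circ$ has no nontrivial compact normal subgroup. If the conditions of Lemma 4.1 fail, then some absolutely continuous probability measure on $G$ has a nonhomogeneous boundary.*

*Proof. Step 1: a contracted quotient.* Let $g$ normalize $\mathfrak h$ and contract $\mathfrak g/\mathfrak h$. Suppose that the normalizer $N$ of $\mathfrak h$ has Lie algebra $\mathfrak n\ne\mathfrak h$. The algebra $\mathfrak n/\mathfrak h$ has a contracting automorphism, so it is nilpotent. Hence $E=\mathfrak n/(\mathfrak h+[\mathfrak n,\mathfrak n])$ is nonzero. Let $\tau$ be the operator induced by $g$ on $E$, and choose a norm with $\|\tau\|<1$.

The map $\mathfrak n\to E$ integrates to an epimorphism $\psi\colon N^\circ\to E$. To see this, we must show that the period homomorphism $\pi_1(N^\circ)\to E$ vanishes. Let $T_0$ be the connected centre of a maximal compact subgroup of $N^\circ$, so that $\pi_1(T_0)$ has finite index in $\pi_1(N^\circ)$. By conjugacy of maximal compact subgroups, some $g'\in N^\circ g$ normalizes $T_0$. Our hypothesis on $G^\circ$ makes $\operatorname{Ad}$ faithful on $T_0$. Since $g'$ permutes the finitely many weights of $T_0$ on $\mathfrak g_{\mathbb C}$, it has finite order on $T_0$. It acts on $E$ as $\tau$, which has no nonzero periodic vector. So the periods vanish.

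The group $N_1=N^\circ\rtimes\langle g\rangle$ is open in $N$, hence closed in $G$. Choose a complement $\mathfrak m\subseteq\mathfrak c_g$ of $\mathfrak n$ in $\mathfrak g$. Let $\Sigma$ be the exponential of a small open ball in $\mathfrak m$, so that multiplication maps $\Sigma\times N_1$ homeomorphically onto an open set. Note that $g^m\Sigma g^{-m}$ shrinks to $e$ as $m\to\infty$. On $\Sigma N_1$ define
$$\Psi(zng^s)=\psi(n)\qquad(z\in\Sigma,\ n\in N^\circ,\ s\in\mathbb Z).$$
Let $V$ be a compact neighbourhood of $e$ with $V^3\subseteq\Sigma\,\{n\in N^\circ\,;\,|\psi(n)|<1\}$.

*Step 2: the measure.* We choose $a_k\in E$ and then $m_k\in\mathbb N$, recursively; empty maxima are 0. Take for $a_k$ a multiple of a fixed nonzero vector, so large that distinct points of
$$D_k=\{0\}\cup\{\tau^sa_k\,;\,0\le s\le\ell_k\max_{j<k}m_j\}$$
are more than $7+2\sum_{j<k}|a_j|$ apart. Then two different finitely supported sequences $(d_k)$, $d_k\in D_k$, have sums more than 7 apart. Pick $n_k\in\psi^{-1}(a_k)$. Take $m_k$ so large that $y_k=n_kg^{m_k}$ satisfies $y_k\Sigma y_k^{-1}\subseteq V$, and
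$$\|\tau^{m_k}\|\le\tfrac12,\qquad \ell_k\|\tau^{m_k}\|\max_{j<k}|a_j|\le2^{-k}.\tag{4.2}$$
Let $Y_i=v_iy_{\kappa_i}$, where the $v_i$ are uniformly distributed on $V$ and independent of each other and of $(\kappa_i)$. The law $\mu$ of $Y_i$ is absolutely continuous.

*Step 3: the walk remembers its records.* If $v\in V^2$ and $x=zng^s\in\Sigma N_1$, then $vy_kx\in V^3y_kng^s$. Thus $vy_kx\in V^3N_1\subseteq\Sigma N_1$, and
$$|\Psi(vy_kx)-a_k-\tau^{m_k}\Psi(x)|<1.$$
Iterating, we find that for all $v\in V$ the point $vX_n$ lies in $V^3N_1$ and
$$\Bigl|\Psi(vX_n)-\sum_{i=1}^n\tau^{s_{i-1}}a_{\kappa_i}\Bigr|<2,\qquad s_i=m_{\kappa_1}+\dots+m_{\kappa_i}.$$

Let $\Omega$ be the event that all $k$ are regular. On $\Omega$, Lemma 3.4(b) shows that the term at which a record $k$ is attained lies in $D_k-\{0\}$. By (4.2), the terms between that record and the next have total norm at most $2^{-k}$. So $\Psi(vX_n)$ is within distance 3 of a sum $\sum_k d_k$ with $d_k\in D_k$, where $d_k\ne0$ exactly for the records attained by time $n$.

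Let $B_k$ be the set of all finite sums $\sum_j d_j$ with $d_j\in D_j$ and $d_k\ne0$. Put
$$\theta_k(a)=\max\bigl(0,\min(1,\,4-\operatorname{dist}(a,B_k))\bigr).$$
Let $\chi$ be a continuous function on $G/N_1$ with compact support in $\Sigma N_1/N_1$, equal to 1 on $V^3N_1/N_1$. Put $\varphi_k(x)=\chi(xN_1)\theta_k(\Psi(x))$ on $\Sigma N_1$, and $\varphi_k=0$ elsewhere. Over a compact subset of $\Sigma$, a small left translation changes $\Psi$ by a uniformly small amount. So $\varphi_k$ is left uniformly continuous. On $\Omega$, for every $v\in V$,
$$\lim_n\varphi_k(vX_n)=\begin{cases}1&\text{if $k$ is a record,}\\0&\text{otherwise.}\end{cases}$$

Suppose that the boundary is $G/H$. By Lemma 3.1(b), outside a null set, two paths in $\Omega$ whose limits satisfy $Z'\in VZ$ have the same set of records. Countably many sets $V_1x$ with $V_1V_1^{-1}\subseteq V$ cover $G/H$. So on $\Omega$, up to a null set, the set of records takes only countably many values. This contradicts Lemma 3.4(a) and (c). $\square$

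**Theorem 4.5.** *Let $G$ be a compactly generated group with a compact normal subgroup $K$ such that $\bar G=G/K$ is a Lie group. Enlarge $K$, if necessary, so that $\bar G^\circ$ has no nontrivial compact normal subgroup. The following conditions are equivalent:*

*(a) The $\mu$-boundary is homogeneous for every spread out $\mu$ on $G$.*

*(b) The $\mu$-boundary is homogeneous for every absolutely continuous $\mu$ on $G$.*

*(c) $\bar G/\bar G^\circ$ is virtually nilpotent, and for no $g\in\bar G$ does the $\mathfrak l_g$-module $\mathfrak c_g$ have a trivial composition factor.*

*Proof.* By Lemma 3.2 we may assume $G=\bar G$. Proposition 4.3 gives (c)$\Rightarrow$(a), and (a)$\Rightarrow$(b) is trivial. Assume (b). Every measure on $G/G^\circ$ has an absolutely continuous lift. By Lemma 3.2, Theorem 3.6, and (P1), the group $G/G^\circ$ is virtually nilpotent. Proposition 4.4 gives the rest of (c). $\square$

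**Example 4.6.** If $\bar G$ has finitely many components, each $\mathfrak l_g$ contains a Cartan subalgebra. A subalgebra containing a Cartan subalgebra is its own normalizer. So (c) holds, and we recover the homogeneity theorem of [11].

**Example 4.7.** The group $\mathbb R^d\rtimes_\tau\mathbb Z$ satisfies (c) if and only if all eigenvalues of $\tau$ have modulus 1. Thus the group of maps $x\mapsto2^nx+b$ has an absolutely continuous measure with a nonhomogeneous boundary. It is cocompact in the full affine group of the line, which has no such measure.

The group of maps $x\mapsto2^nux+b$ of $\mathbb R^d$, with $u\in SO(d)$ and $d\ge2$, satisfies (c). The analogous group of dilations, rotations and translations of the 3-dimensional Heisenberg group does not, because the dilations contract the centre and the rotations fix it.

## 5. On boundaries of totally disconnected groups of polynomial growth

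Let $G$ be a compactly generated totally disconnected group of polynomial growth. It has a compact open normal subgroup $K$ with virtually nilpotent quotient $\Gamma$. Let $\pi\colon G\to\Gamma$ be the projection, and let $\mu$ be adapted. By [12, Theorem 4.2], the boundary is $G/H$ with $G=KH$. As a $K$-space it is $K/(K\cap H)$. A closed subgroup of a profinite group is determined up to conjugacy by the open subgroups containing one of its conjugates. We describe these subgroups for $K\cap H$ in terms of $\mu$.

Let $L$ be an open subgroup of $K$. An *$L$-colouring* is a map $c\colon G\to K/L$ with $c(kg)=kc(g)$ for $k\in K$. It is specified by one free choice on each coset of $K$. The number
$$q_c(\pi(g))=\mu\{y\,;\,c(gy)\ne c(g)\}$$
depends only on $\pi(g)$. Put $S_n=\pi(X_n)$, and let $\mathcal G(\gamma)=\sum_{n\ge0}P(S_n=\gamma)$ be the Green function. A subset of $\Gamma$ is *transient* if almost surely $S_n$ visits it only finitely often. We use the convention $0\cdot\infty=0$.

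**Theorem 5.1.** *The following conditions are equivalent:*

*(i) $L$ contains a $K$-conjugate of $K\cap H$;*

*(ii) for some $L$-colouring $c$, the sequence $c(X_n)$ is almost surely eventually constant;*

*(iii) for some $L$-colouring $c$ and some transient set $A$, $\ \sum_{\gamma\notin A}\mathcal G(\gamma)q_c(\gamma)<\infty$.*

*In particular, $\mu$ is a Choquet-Deny measure if and only if (iii) fails for every proper open subgroup $L$ of $K$.*

*Proof.* (i)$\Rightarrow$(ii): There is a continuous $K$-equivariant map $p\colon G/H\to K/L$. If $p(g\rho)$ has an atom of mass $>1/2$, let $c(g)$ be that atom. Define $c$ equivariantly but otherwise arbitrarily on the remaining cosets. By Lemma 3.1(a), $c(X_n)=p(Z)$ for large $n$.

(ii)$\Rightarrow$(i): Choose $a\in K/L$ that is the final colour with positive probability. Apply Lemma 3.1(b) to the indicator function of $c^{-1}(a)$. On that event, for $k\in K$, we have $f(kZ)=1$ if and only if $ka=a$. So the stabilizer of $Z$ in $K$ fixes $a$.

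(iii)$\Rightarrow$(ii): The series is the expectation of the number $M$ of times $n$ with $S_n\notin A$ and $c(X_{n+1})\ne c(X_n)$. If it converges and $A$ is transient, the colour changes only finitely often.

(ii)$\Rightarrow$(iii): Let $u(\pi(g))$ be the probability that $c(gX_n)=c(g)$ for all $n$. By martingale convergence, $u(S_n)\to1$ almost surely. So $A=\{u<1/2\}$ is transient. At each visit to $\Gamma-A$ there is conditional probability at least $1/2$ that the colour never changes again. Hence $P(M\ge j)\le2^{-j}$, and the series converges. $\square$

**Corollary 5.2.** *Suppose that $\Gamma=\mathbb Z$ and that $\pi\mu$ has a finite positive mean.*

*(a) Condition (i) holds if and only if $\sum_{n\ge0}q_c(n)<\infty$ for some $L$-colouring $c$.*

*(b) Suppose that $\mu$ has finite support, generating the subgroup $\Lambda$. Choose $t\in\Lambda$ with $\pi(t)=1$. Then $K\cap H$ is conjugate to the closed subgroup $L_0$ generated by all cluster points, as $n\to+\infty$, of the sequences $t^nrt^{-n}$ with $r\in\Lambda\cap K$.*

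*Proof.* (a) We have $S_n\to+\infty$, and by the renewal theorem $\mathcal G(n)$ has a positive limit as $n\to+\infty$. So the probability of hitting $n$ stays bounded away from 0 for large $n$. By Fatou's lemma, the transient sets are exactly the sets that are bounded above. Now apply Theorem 5.1.

(b) Here $q_c$ takes finitely many values, so the series converges if and only if $q_c(n)=0$ for large $n$. The elements $y$ such that $c(gy)=c(g)$ whenever $\pi(g)$ is large enough form a subgroup. Thus convergence means that this subgroup contains $\Lambda$.

In that case $c(t^n)$ is eventually a constant $a$. Since $c(t^nr)=t^nrt^{-n}c(t^n)$, the group $L_0$ fixes $a$. Conversely, suppose $L_0$ fixes $a\in K/L$. By compactness, each sequence $t^nrt^{-n}$ eventually fixes $a$. For the colouring $c(kt^n)=ka$, the subgroup above then contains $t$ and $\Lambda\cap K$, hence $\Lambda$. So the same open subgroups contain conjugates of $L_0$ and of $K\cap H$. $\square$

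**Example 5.3.** Let $G=\mathbb Z_2^{\mathbb Z}\rtimes_\tau\mathbb Z$, where $(\tau x)_i=x_{i+1}$. By [12, Example 4.6], the boundary of an adapted $\mu$ is $\mathbb Z_2^{\mathbb Z}/T$ for a closed $\tau$-invariant subgroup $T$. The problem raised there is to find $T$.

The characters of $\mathbb Z_2^{\mathbb Z}$ are the maps $x\mapsto(f(\tau)x)_0$, where $f$ is a Laurent polynomial over $\mathbb Z_2$. For $f\neq0$, the colourings belonging to the kernel of this character are $c(x,n)=(f(\tau)x)_0+\phi(n)$, with $\phi\colon\mathbb Z\to\mathbb Z_2$ arbitrary. For them
$$q_c(n)=\mu\{(x,m)\,;\,(f(\tau)x)_n\ne\phi(n+m)-\phi(n)\}.$$
For every adapted $\mu$, the group $T$ is the common kernel of those $f(\tau)$ for which some $\phi$ satisfies condition (iii) of Theorem 5.1. The boundary is a point exactly when no nonzero $f$ has this property. When the mean is finite and positive, the condition is simply $\sum_{n\ge0}q_c(n)<\infty$.

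Suppose in addition that $\mu$ has finite support. Then $T$ is topologically generated by the $\omega$-limit sets of the elements of $\Lambda\cap\mathbb Z_2^{\mathbb Z}$, and these elements form a finitely generated module over the Laurent polynomials. A sequence over $\mathbb Z_2$ eventually satisfies a nontrivial linear recurrence if and only if it is eventually periodic. Hence the Choquet-Deny theorem fails for $\mu$ precisely when every sequence in $\Lambda\cap\mathbb Z_2^{\mathbb Z}$ is eventually periodic as $i\to+\infty$.
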